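\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Radiation of compactly supported energy-critical waves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the exterior energy lower bounds of Lei, Ren and Yang
for the focusing energy-critical wave equation in dimensions $3\le d\le5$. The
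data are a compactly supported perturbation of zero or of a travelling wave,
with no symmetry assumed. We treat the equation as a linear one with a potential
in the conformally invariant space $L^{(d+1)/2}$. The only Carleman estimate
needed has a linear weight, and we derive it from the dispersive estimate for
the Schr\"odinger group. The proof also covers a soliton background in
dimension $5$.
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{nlw}
\begin{cases}
\Box u=|u|^{\frac4{d-2}}u,\qquad \Box=\partial_t^2-\Delta,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\dot H^1\times L^2(\R^d),
\end{cases}
\end{equation}
for real-valued $u$ and $3\le d\le5$. We write $(T^-,T^+)$ for the maximal
lifespan and, for $A\in\R$,
\[
E_A(u,t)=\int_{|x|>A+|t|}\big(|\partial_tu|^2+|\nabla u|^2\big)\dd x .
\]
A positive lower bound for $E_A(u,t)$ on a half-line of times is called a
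channel of energy estimate. Duyckaerts, Kenig and Merle used such estimates to
prove radial soliton resolution, first for $d=3$ \cite{DKM13} and then in all
odd dimensions \cite{DKM23}. Without symmetry much less is available; see the
discussion in \cite{DJKM}.

Some nonzero solutions have no channel of energy. If $Q\in\dot H^1$ solves
$-\Delta Q=|Q|^{4/(d-2)}Q$ and $|l|<1$, the Lorentz transform of $Q$ with
velocity $l$ is a global solution of the form $Q_l(t,x)=Q_l(0,x-lt)$, called a
travelling wave. Since $|l|<1$,
\begin{equation}\label{Qnonrad}
\lim_{t\to\pm\infty}E_A(Q_l,t)=0\qquad\text{for every }A\in\R .
\end{equation}
The rigidity conjecture asserts that travelling waves are the only solutions
whose trajectory is precompact up to translations and scaling \cite{DKM16}. A
proof for $d=3$ is presented in the recent preprint \cite{CHS}, which we do not
use.

Lei, Ren and Yang \cite{LRY} showed that a compactly supported perturbation of a
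travelling wave does have a channel of energy. Our purpose is to give a simpler
proof of their theorem.

\begin{theorem}[Channels of energy for compactly supported perturbations]
\label{main}
Let $3\le d\le5$, let $Q_l$ be a travelling wave, possibly zero, and let $u$ be
a solution of \eqref{nlw} such that, for some $R>0$,
\[
\emptyset\ne\supp\big(u_0-Q_l(0,\cdot),\,u_1-\partial_tQ_l(0,\cdot)\big)
\subset\overline{B_R}.
\]
\begin{itemize}
\item[(A)] If $-T^-=T^+=+\infty$, then (A1) or (A2) holds:
\begin{itemize}
\item[(A1)] $\inf_{t\ge0}E_0(u,t)>0$ or $\inf_{t\le0}E_0(u,t)>0$;
\item[(A2)] $\inf_{t\in\R}E_{-\e}(u,t)>0$ for every $\e>0$.
\end{itemize}
\item[(B)] If $T^+=+\infty$, then $\inf_{t\ge0}E_{-R}(u,t)>0$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{LRY}, where $Q_l=0$ is required if $d=5$. As
there, $u$ is not assumed to be bounded in the energy space.
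\end{remark}

\begin{remark}
We use no pointwise decay of $Q$. The proof works with $Q_l$ replaced by any
global solution satisfying \eqref{Qnonrad}.
\end{remark}

From \cite{LRY} we keep the idea of mapping null infinity to a light cone by the
conformal inversion, and the intermediate goal of confining the support of
$w=u-Q_l$ to the inside of a hyperboloid. Related results on unique continuation
from infinity are in \cite{ASS,AS,BS}. The argument of \cite{LRY} is simplified
in three places.

First, \cite{LRY} passes through the light cone by solving transformed nonlinear
equations, in three separate cases. This takes a local theory with variable
coefficients, a blow-up criterion, and flux and trace estimates on cones. We
write $\Box w=Vw$ and use only the norms of $w$ in $L^{2(d+1)/(d-1)}$ and of $V$
in $L^{(d+1)/2}$, which the inversion preserves. One integration by parts then
shows that the inverted function, extended by zero, solves a linear equation
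across the cone.

Second, \cite{LRY} relies on the $L^p$ Carleman estimates of Koch and Tataru
\cite{KT} and Dos Santos Ferreira \cite{Dos} for general pseudoconvex weights.
We need only the weight $e^{\tau x_1}$, because a second inversion turns a
timelike hyperboloid into a hyperplane. The estimate for this weight is due to
Kenig, Ruiz and Sogge \cite{KRS}, and we include a short proof.

Third, a single maximum principle for the support (Proposition \ref{mp})
replaces the three families of pseudoconvex surfaces and the induction in time
of \cite{LRY}. Apart from classical inequalities of Fourier analysis, we quote
only Strichartz's estimate and the standard Cauchy theory for \eqref{nlw}.

Section \ref{s2} proves the Carleman estimate and lists the quoted facts.
Section \ref{s3} derives the maximum principle, and Section \ref{s4} applies it
at null infinity. Theorem \ref{main} is deduced in Section \ref{s5}.

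\section{Preliminaries}\label{s2}

Points of $\R^{1+d}$ are written $z=(t,x)$, and $|z|$, $z\cdot z'$ are
Euclidean. We put
\[
q=\frac{2(d+1)}{d-1},\qquad q'=\frac{2(d+1)}{d+3},\qquad\text{so that}\qquad
\frac1{q'}=\frac1q+\frac2{d+1}.
\]
Unless indicated otherwise, norms and Sobolev spaces refer to spacetime.

\subsection{A Carleman estimate and unique continuation}

Let $P_\tau=e^{\tau x_1}\Box\, e^{-\tau x_1}=\Box+2\tau\partial_1-\tau^2$. The
imaginary part of its symbol is $2\tau\xi_1$.

\begin{lemma}\label{carleman}
There is $C_0=C_0(d)$ such that, for real $|\tau|\ge1$ and all Schwartz
functions $\varphi$,
\[
\|\varphi\|_{L^q}+\big\||D_1|^{1/2}\varphi\big\|_{L^2}
\le C_0\|P_\tau\varphi\|_{L^{q'}} .
\]
\end{lemma}

The $L^q$ bound is the one from \cite{KRS}. We reduce it to the Schr\"odinger
case, for which see \cite{KS,IK}. Null coordinates are used for related
estimates in \cite{JKL}, and the last step follows the slicing argument that
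passes from restriction to the paraboloid to restriction to the cone \cite{Nic}.

\begin{proof}
Put $h=P_\tau\varphi$. In the coordinates $a=(t+x_d)/2$, $b=(t-x_d)/2$,
$x'=(x_1,\dots,x_{d-1})$ we have $\Box=\partial_a\partial_b-\Delta'$. Let
$\varphi_\beta$, $h_\beta$ be the Fourier transforms of $\varphi$, $h$ in $b$.
Fix $\beta\neq0$ and set $a=\beta\sigma$. Then
\[
(i\partial_\sigma-\Delta'+2\tau\partial_1-\tau^2)\varphi_\beta=h_\beta .
\]
After a Fourier transform in $x'$ this is an ODE in $\sigma$, with exactly one
bounded solution when $\xi_1\ne0$. Hence
$\varphi_\beta(\sigma)=\int U(\sigma-\sigma')h_\beta(\sigma')\dd\sigma'$, where
$U(\sigma)$ is the Fourier multiplier on $\R^{d-1}$ with symbol
\[
-i\sgn(\sigma)\,e^{i\sigma(|\xi'|^2-\tau^2)}\cdot
\mathbf 1_{\{\sigma\tau\xi_1>0\}}\cdot e^{-2|\sigma\tau\xi_1|}.
\]
The last two factors are a Riesz projection and a Poisson convolution in $x_1$,
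so they are bounded on $L^q$ uniformly in $\sigma$ and $\tau$. The dispersive
estimate for $e^{-i\sigma\Delta'}$ therefore gives
\[
\|U(\sigma)\|_{L^{q'}(\R^{d-1})\to L^q(\R^{d-1})}
\lesssim|\sigma|^{-(d-1)(\frac12-\frac1q)}=|\sigma|^{-2/q}.
\]
By the Hardy--Littlewood--Sobolev inequality,
$\|\varphi_\beta\|_{L^q_{\sigma,x'}}\lesssim\|h_\beta\|_{L^{q'}_{\sigma,x'}}$.
In the variable $a$ this reads
\[
|\beta|^{1-2/q}\|\varphi_\beta\|_{L^q_{a,x'}}
\lesssim\|h_\beta\|_{L^{q'}_{a,x'}} .
\]
Since $q>2$, the Hardy--Littlewood inequality
$\int_\R|\phi|^q\lesssim\int_\R|\beta|^{q-2}|\hat\phi(\beta)|^q\dd\beta$ holds
\cite[Chapter IV]{Tit}. We apply it in $b$, and then use the inequalities of
Minkowski and Hausdorff--Young:
\[
\|\varphi\|_{L^q}
\lesssim\big\||\beta|^{1-2/q}\varphi_\beta\big\|_{L^q_\beta L^q_{a,x'}}
\lesssim\|h_\beta\|_{L^q_\beta L^{q'}_{a,x'}}
\le\|h_\beta\|_{L^{q'}_{a,x'}L^q_\beta}
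\lesssim\|h\|_{L^{q'}} .
\]
Finally, $\sgn(D_1)$ is bounded on $L^q$, so Plancherel's theorem gives
\[
2|\tau|\,\big\||D_1|^{1/2}\varphi\big\|_{L^2}^2
=\big|\mathrm{Im}\,\langle h,\sgn(D_1)\varphi\rangle\big|
\lesssim\|h\|_{L^{q'}}\|\varphi\|_{L^q}\lesssim\|h\|_{L^{q'}}^2 .\qedhere
\]
\end{proof}

The $L^2$ term lets us work with solutions that have only half a derivative.

\begin{definition}
A function $v$ is \emph{admissible} in an open set $\Omega\subset\R^{1+d}$ if
$v\in L^q_\loc\cap H^{1/2}_\loc(\Omega)$ and $\Box v=Vv$ in the sense of
distributions for some $V\in L^{(d+1)/2}_\loc(\Omega)$. Its support is taken
relative to $\Omega$.
\end{definition}

\begin{lemma}\label{plane}
If $v$ is admissible in a neighbourhood of $0$ and
$\supp v\subset\{x_1<0\}\cup\{0\}$, then $v$ vanishes near $0$.
\end{lemma}

\begin{proof}
Take $B=\{|z|\le r\}$ in this neighbourhood, so small that
$C_0\|V\|_{L^{(d+1)/2}(B)}\le\frac12$. The compact set
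$\supp v\cap\{r/2\le|z|\le r\}$ lies in $\{x_1<-2\delta\}$ for some $\delta>0$.
Let $\chi(x_1)$ be smooth, equal to $0$ for $x_1\le-2\delta$ and to $1$ for
$x_1\ge-\delta$. For $\tau\ge1$ define on $B$
\[
\Psi=e^{\tau x_1}\chi v,\qquad G_0=e^{\tau x_1}(\chi''+2\tau\chi')v,\qquad
G_1=-2e^{\tau x_1}\chi'v .
\]
These functions vanish for $|z|>r/2$, and we extend them by zero. Then
\[
P_\tau\Psi=V\Psi+G_0+\partial_1G_1,\qquad
\|G_0\|_{L^{q'}}+\|G_1\|_{H^{1/2}}\le C\tau e^{-\delta\tau},
\]
with $C$ independent of $\tau$. Here we used that multiplication by $m$ has norm
$O(\|m\|_{C^1})$ on $H^{1/2}$.

Functions $h$ with $\hat h\in C_c^\infty(\{\xi_1\ne0\})$ are dense in $L^{q'}$,
and each of them equals $P_{-\tau}\varphi$ for a Schwartz function $\varphi$.
Since $P_{-\tau}$ is the transpose of $P_\tau$, Lemma \ref{carleman} and
H\"older's inequality give
\[
\Big|\int\Psi h\Big|
=\Big|\int(V\Psi+G_0)\varphi-G_1\partial_1\varphi\Big|
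\le\Big(\tfrac12\|\Psi\|_{L^q}+C_0C\tau e^{-\delta\tau}\Big)\|h\|_{L^{q'}} .
\]
Thus $\|\Psi\|_{L^q}\lesssim\tau e^{-\delta\tau}$, and so
$\|v\|_{L^q(B\cap\{x_1>-\delta/2\})}\lesssim\tau e^{-\delta\tau/2}$. Let
$\tau\to\infty$.
\end{proof}

\subsection{Well-posedness and the equation for the difference}

Strichartz's estimate \cite{Str,GV} states that, on any time interval
$[T,T']$, the solution of the Cauchy problem for $\Box h=G$ satisfies
\begin{equation}\label{str}
\|h\|_{L^q}+\|(h,\partial_th)\|_{L^\infty_t(\dot H^{1/2}\times\dot H^{-1/2})}
\lesssim\|(h,\partial_th)(T)\|_{\dot H^{1/2}\times\dot H^{-1/2}}
+\|G\|_{L^{q'}},
\end{equation}
with a constant depending only on $d$.

Solutions of \eqref{nlw} are understood in the usual sense \cite[Section 2]{KM}.
In particular $(u,\partial_tu)$ is continuous in $\dot H^1\times L^2$, and
$u\in L^{2(d+1)/(d-2)}(J\times\R^d)$ for compact $J\subset(T^-,T^+)$. We use two
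standard facts.
\begin{itemize}
\item (Small data) Data that are small in $\dot H^1\times L^2$ give a global
solution in $L^{2(d+1)/(d-2)}(\R^{1+d})$.
\item (Uniqueness and finite speed) A solution is determined by its data at any
one time. Two solutions whose data at time $T$ agree on $\{|x|>\rho\}$ agree on
$\{|x|>\rho+|t-T|\}$.
\end{itemize}

In the setting of Theorem \ref{main}, put $w=u-Q_l$. By finite speed and the
mean value theorem,
\begin{equation}\label{weq}
\supp w\subset\{|x|\le R+|t|\},\qquad \Box w=Vw,\qquad
|V|\lesssim|u|^{\frac4{d-2}}+|Q_l|^{\frac4{d-2}} .
\end{equation}
So $(w,\partial_tw)$ is continuous in $H^1\times L^2$. On each slab
$J\times\R^d$ as above we have $V\in L^{(d+1)/2}$, and $w\in L^q$ because
$2<q<2d/(d-2)$. In particular, $w$ is admissible in $(T^-,T^+)\times\R^d$.

\section{Conformal inversion}\label{s3}

Let $f(z)=|x|^2-t^2$. The inversion $\iota(z)=z/f(z)$ is an involution of
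$\{f>0\}$, with $f\circ\iota=1/f$ and $|\det D\iota|=f^{-(d+1)}$. We write
$\iota(t,x)=(s,y)$. For functions on an open subset of $\{f>0\}$ set
\[
v^*=f^{-\frac{d-1}2}\,v\circ\iota,\qquad V^\sharp=f^{-2}\,V\circ\iota .
\]
Kelvin's classical identity reads $\Box(\varphi^*)=f^{-2}(\Box\varphi)^*$. A
change of variables now gives, on corresponding domains and for smooth
$\varphi$,
\begin{gather}
\|v^*\|_{L^q}=\|v\|_{L^q},\qquad
\|V^\sharp\|_{L^{(d+1)/2}}=\|V\|_{L^{(d+1)/2}},\label{norms}\\
\int\big(v^*\,\Box\varphi-V^\sharp v^*\varphi\big)
=\int\big(v\,\Box(\varphi^*)-Vv\,\varphi^*\big),\label{weak}
\end{gather}
the latter whenever either side converges absolutely. The space $H^{1/2}_\loc$
is invariant under diffeomorphisms and smooth multipliers. Hence $v^*$ is
admissible whenever $v$ is. Translations, dilations and Lorentz transformations
also preserve admissibility.

The next proof uses two familiar devices: the perturbation that produces exposed
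points of a compact set, and the flattening of a sphere by the Kelvin transform,
as in elliptic unique continuation.

\begin{proposition}[Maximum principle for the support]\label{mp}
Let $v$ be admissible in $\Omega$, let $c\in\R^{1+d}$ and $g(z)=f(z-c)$. Suppose
that $g|_{\supp v}$ attains its maximum or its minimum, and that this value is
positive. Then the set where it is attained is not compact.
\end{proposition}

\begin{proof}
Suppose that this set is compact, and let $K\subset\Omega$ be a compact
neighbourhood of it on which $g>0$. Put $\kappa=1$ for a maximum and $\kappa=-1$
for a minimum. On $\partial K\cap\supp v$ the function $\kappa g$ is strictly
below its maximum. So for small $\e>0$, the function $\kappa g+\e|z|^2$ attains
its maximum over $K\cap\supp v$ at a point $z_0$ in the interior of $K$.
Expanding $|z|^2$ about $z_0$, we get
\[
\kappa g(z)+2\e z_0\cdot z\le\kappa g(z_0)+2\e z_0\cdot z_0-\e|z-z_0|^2,
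\qquad z\in K\cap\supp v .
\]
The left side equals $\kappa f(z-c')$ plus a constant, for some $c'$ with
$|c'-c|=\e|z_0|$. Thus $f(\cdot-c')$, restricted to $\supp v$, has a strict
local extremum at $z_0$. Moreover $f(z_0-c')>0$ if $\e$ is small, since
$\min_Kg>0$.

Let $\mathbf e$ be the unit vector along the $x_1$-axis. As $z_0-c'$ is
spacelike, a translation, a Lorentz transformation and a dilation reduce us to
$c'=\mathbf e/2$ and $z_0=\mathbf e$. Near $\mathbf e$ we have $f>0$ and, with
$(s,y)=\iota(z)$,
\[
f(z-\mathbf e/2)-f(\mathbf e/2)=f(z)-x_1=f(z)\,(1-y_1).
\]
Therefore the support of $v^*$ contains $\iota(\mathbf e)=\mathbf e$, and its
other points near $\mathbf e$ lie strictly on one side of the hyperplane
$\{y_1=1\}$. After a translation and possibly a reflection, this contradicts
Lemma \ref{plane}.
\end{proof}

\section{Regularity and vanishing across the light cone}\label{s4}

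Let $w$ and $V$ be as in \eqref{weq}, and let $\D=\{|x|>t>0\}$, so that
$\iota(\D)=\D$. In the next two lemmas we assume that $T^+=+\infty$ and
\begin{equation}\label{nonrad}
E_0(u,T_n)\to0\qquad\text{for some sequence }T_n\to+\infty .
\end{equation}

\begin{lemma}\label{global}
We have $V\in L^{(d+1)/2}(\D)$ and $w\in L^q(\D)$.
\end{lemma}

\begin{proof}
Take $T=T_n$ with $n$ large. Modify the data of $u$ at time $T$ in $\{|x|<T\}$,
replacing them by $\big(u(T,T^2x/|x|^2),0\big)$. The new data have squared
$\dot H^1\times L^2$ norm at most $2E_0(u,T)$, which is small. By the small data
theory and finite speed, $u\in L^{2(d+1)/(d-2)}(\D\cap\{t>T\})$. The same
argument applies to $Q_l$ by \eqref{Qnonrad}. So $V\in L^{(d+1)/2}(\D)$ by
\eqref{weq}.

For $0<T<T'$ let $\D'=\D\cap\{T<t<T'\}$. The solution of
$\Box h=\mathbf 1_\D Vw$ with the data of $w$ at time $T$ equals $w$ in $\D'$,
by linear finite speed. These data are compactly supported, hence belong to
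$\dot H^{1/2}\times\dot H^{-1/2}$. By \eqref{str},
\[
\|w\|_{L^q(\D')}\le C_T+C\|V\|_{L^{(d+1)/2}(\D\cap\{t>T\})}\|w\|_{L^q(\D')} .
\]
Fix $T$ so large that the last term, which is finite, can be absorbed. Then let
$T'\to\infty$.
\end{proof}

Define $v$ on $\{s>0\}$ by $v=w^*$ in $\D$ and $v=0$ elsewhere, and extend
$V^\sharp$ by zero in the same way. Under the inversion $|y|+s=1/(|x|-t)$, so
\eqref{weq} gives
\begin{equation}\label{suppv}
\supp v\subset\{|y|\ge s,\ |y|+s\ge1/R\}.
\end{equation}

\begin{lemma}\label{across}
The function $v$ is admissible in the whole half-space $\{s>0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{global} and \eqref{norms}, $v\in L^q$ and
$V^\sharp\in L^{(d+1)/2}$.

\smallskip
\textbf{Step 1: the equation.} Let $\varphi\in C_c^\infty(\{s>0\})$, and let
$\Phi=\varphi^*$ on $\D$. Choose $\gamma>0$ such that $s\ge\gamma$ and
$|y|+s\le1/\gamma$ on $\supp\varphi$. On $\supp\Phi$ we then have
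\[
\gamma\le|x|-t\le1/\gamma,\qquad t=s\,f(t,x)\ge\gamma^3 .
\]
In particular $\supp\Phi\cap\{t\le T_n\}$ is a compact subset of $\D$. By
\eqref{weak} and Green's formula,
\begin{equation}\label{green}
\begin{aligned}
\int\big(v\,\Box\varphi-V^\sharp v\varphi\big)
&=\lim_{n\to\infty}\int_{\D\cap\{t<T_n\}}\big(w\,\Box\Phi-Vw\,\Phi\big)\\
&=\lim_{n\to\infty}\int_{|x|>T_n}
\big(w\,\partial_t\Phi-\Phi\,\partial_tw\big)(T_n,x)\dd x .
\end{aligned}
\end{equation}
For large $t$, on $\supp\Phi$ we have $f\simeq t$ and
$|\partial_tf|/f+|\partial_t\iota|\lesssim1$. Hence
$|\Phi|+|\partial_t\Phi|\lesssim t^{-(d-1)/2}$. The support of $\Phi(t,\cdot)$
has volume $O(t^{d-1})$, so $\Phi(T_n)$ and $\partial_t\Phi(T_n)$ are bounded in
$L^2(\R^d)$. Since $w(T_n)$ vanishes for $|x|>T_n+R$, Poincar\'e's inequality
along rays gives
\[
\int_{|x|>T_n}\big(|w|^2+|\partial_tw|^2\big)(T_n,x)\dd x
\le(1+R^2)E_0(w,T_n).
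\]
This tends to $0$ by \eqref{nonrad} and \eqref{Qnonrad}. So the limit in
\eqref{green} is zero, that is, $\Box v=V^\sharp v$ in $\{s>0\}$.

\smallskip
\textbf{Step 2: regularity.} By \eqref{suppv}, the part of $\supp v$ in the
strip $\{0<s<1/(2R)\}$ lies in $\D$, where $v=w^*$. So $v\in H^1_\loc$ in this
strip. Let $\theta(s)$ be smooth, equal to $0$ for $s\le1/(8R)$ and to $1$ for
$s\ge1/(4R)$. Then $\theta v$ vanishes in the past, and
\[
\Box(\theta v)=\theta V^\sharp v+2\theta'\partial_sv+\theta''v
\in L^{q'}_\loc(\R^{1+d}).
\]
On any bounded set, $\theta v$ therefore agrees with the retarded solution $h$
obtained by restricting this source to a large ball. By \eqref{str}, $h$ is
bounded in time with values in $\dot H^{1/2}$, and $\partial_sh$ with values in
$\dot H^{-1/2}$. Together with $h\in L^q$, this gives
$h\in H^{1/2}_\loc(\R^{1+d})$. Hence $v\in H^{1/2}_\loc(\{s>0\})$.
\end{proof}

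The following bound corresponds to Step 1 of the proof in
\cite[Section 5]{LRY}.

\begin{corollary}\label{hyp}
Suppose that $T^+=+\infty$ and $\inf_{t\ge0}E_{-t_0}(u,t)=0$ for some
$t_0\ge0$. Then
\[
|x|^2-(t-t_0)^2\le(R+t_0)^2\qquad\text{on }\supp w\cap\{t>t_0\}.
\]
\end{corollary}

\begin{proof}
The function $E_{-t_0}(u,\cdot)$ is continuous. If it vanishes at some time
$T\ge0$, then it vanishes at all later times by finite speed. So in every case
it tends to $0$ along a sequence $T_n\to+\infty$. Translating time by $t_0$ and
replacing $R$ by $R+t_0$, we may assume that $t_0=0$ and that \eqref{nonrad}
holds.

Let $v$ be as above. For $0<\delta<1/R$ put $g=|y|^2-(s-\delta)^2$. By
\eqref{suppv}, on $\supp v$ we have
\[
g=(|y|-s+\delta)(|y|+s-\delta)\ge\delta\,(|y|+s-\delta)>0,
\]
and $g\ge(1/R-\delta)^2$ where $s=\delta$. Suppose that $g<(1/R-\delta)^2$
somewhere on $\supp v\cap\{s\ge\delta\}$. Since $g$ tends to $+\infty$ at
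infinity on this closed set, it has a positive minimum there, attained on a
compact subset of $\Omega=\{s>\delta\}$. Lemma \ref{across} and Proposition
\ref{mp} exclude this.

Letting $\delta\to0$, we get $f\ge R^{-2}$ on $\supp v$. This says that
$f\le R^2$ on $\supp w\cap\D$. On the rest of $\{t>0\}$ we have $f\le0$.
\end{proof}

\section{Proof of the main result}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Assuming that a statement fails, we find a time $t_*$ such that
\begin{equation}\label{goal}
|x|\le|t-t_*|\qquad\text{on }\supp w,\text{ for $t$ near }t_* .
\end{equation}
Then $w$ vanishes near $(t_*,x)$ for every $x\ne0$, so
$(w,\partial_tw)(t_*)=0$. Uniqueness gives $u=Q_l$, contrary to the hypothesis.

\smallskip
\textbf{Statement (A).} Suppose that (A1) and (A2) both fail. After reversing
time if necessary, there is $\e>0$ such that
\[
\inf_{t\ge0}E_0(u,t)=\inf_{t\le0}E_{-\e}(u,t)=0 .
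\]
Apply Corollary \ref{hyp} to $u$ with $t_0=0$, and to $u(-t,x)$ with $t_0=\e$.
On $\supp w$, it shows that $|x|^2-t^2$ is bounded above for $t>0$, and that
$|x|^2-(t+\e)^2$ is bounded above for $t<-\e$. Together with \eqref{weq}, this
gives
\[
g:=|x|^2-(t+\e/2)^2\le C-\e|t|\qquad\text{on }\supp w .
\]
If $g$ were positive somewhere on $\supp w$, it would have a positive maximum
there, attained on a compact set. This contradicts Proposition \ref{mp} with
$\Omega=\R^{1+d}$. So \eqref{goal} holds with $t_*=-\e/2$.

\smallskip
\textbf{Statement (B).} Suppose that $\inf_{t\ge0}E_{-R}(u,t)=0$. By Corollary
\ref{hyp} with $t_0=R$ and by \eqref{weq}, the function $|x|^2-(t-R)^2$ is
bounded above on $S=\supp w\cap\{t\ge0\}$. So for $0<\lambda<R$,
\[
g:=|x|^2-(t-\lambda)^2\le C-2(R-\lambda)t\qquad\text{on }S,
\]
while $g\le R^2-\lambda^2$ on $S\cap\{t=0\}$. If $g>R^2-\lambda^2$ somewhere on
$S$, then $g|_S$ has a positive maximum, attained on a compact subset of
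$\Omega=\{t>0\}$. This again contradicts Proposition \ref{mp}. Hence
$g\le R^2-\lambda^2$ on $S$. Letting $\lambda\to R$ gives \eqref{goal} with
$t_*=R$.
\end{proof}

\end{document}
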